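\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\def\ra{\rightarrow}
\def\dra{\dashrightarrow}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bL{{\mathbb L}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\Bir{\mathrm{Bir}}
\def\Bl{\mathrm{Bl}}
\def\Pic{\mathrm{Pic}}
\def\Pw{\mathrm{Pw}}
\def\Var{\mathrm{Var}}
\def\Vol{\mathrm{Vol}}
\def\rK{\mathrm{K}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Specialization of cut-and-paste types]{Specialization of cut-and-paste types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

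Two varieties are {\em piecewise isomorphic} if they can be cut into finitely many locally closed pieces which are isomorphic in pairs. This relation, considered by Larsen and Lunts \cite{LL}, refines both birationality and equality of classes in the Grothendieck ring of varieties. In characteristic zero, each of these two coarser relations passes from generic to special fibers of smooth proper families: the first by Kontsevich and Tschinkel \cite{KT}, the second by Nicaise and Shinder \cite{NS}. We show that piecewise isomorphism does not.

\begin{theo}
\label{theo:main}
For every $n\ge 6$ there exist a Zariski open neighborhood $T$ of $0\in \bA^1_{\bC}$ and smooth projective morphisms
$$
\cX\ra T\quad\text{and}\quad \cY\ra T,
$$
with connected $n$-dimensional fibers of general type, with the following properties. The generic fibers are piecewise isomorphic over $\bC(T)$, and the fibers over every closed point $t\neq 0$ are piecewise isomorphic. The fibers over $0$ are not piecewise isomorphic.
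\end{theo}

In the positive direction, we have:

\begin{theo}
\label{theo:pos}
Let $T$ be a smooth connected curve over an algebraically closed field of characteristic zero. Let $\cX\ra T$ and $\cY\ra T$ be smooth and proper, of relative dimension $n$, with piecewise isomorphic geometric generic fibers. Then, for every closed point $t\in T$,
\begin{enumerate}
\item $\cX_t\sqcup \bP^{n+1}$ and $\cY_t\sqcup \bP^{n+1}$ are piecewise isomorphic;
\item if $n\le 3$, then $\cX_t$ and $\cY_t$ are piecewise isomorphic.
\end{enumerate}
\end{theo}

We do not decide whether (2) holds for $n=4$ and $n=5$. Over a suitable nonclosed field, specialization fails already for $n=5$ (Remark~\ref{rema:five}).

The closest earlier result is due to Nicaise and Ottem \cite{NO}. They specialize classes in the Grothendieck group of varieties of dimension $\le n$, and this implies both specialization theorems quoted above. Theorem~\ref{theo:main} shows that one cannot replace this group by the monoid from which it is formed. Borisov \cite{Bo} was the first to show that equality in the Grothendieck ring is weaker than piecewise isomorphism. Zakharevich \cite{Za} and Lin and Shinder \cite{LS} traced the difference to birational automorphisms which contract and extract different divisors. We use the invariant of \cite{LS} which records these divisors, along with a nonvanishing example from that paper and the vanishing theorems of \cite{LSZ} and \cite{LS2}.

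The idea behind Theorem~\ref{theo:main} is as follows. There are varieties $A$, $A'$, $P$ such that $P\sqcup A$ and $P\sqcup A'$ are piecewise isomorphic, while $A$ and $A'$ are not. Thus $A$ can be traded for $A'$ inside any variety which also contains $P$. We arrange that $\cX_t$ and $\cY_t$ differ exactly by such a trade, in codimension two. For $t\neq 0$, the variety $P$ is supplied by singular divisors which are fibered in rational varieties. Since these divisors are singular, their birational type can jump, even though the ambient families are smooth. At $t=0$ their fibers become cones over a variety of general type, and no divisor is left which could effect the trade.

All fields have characteristic zero. A {\em variety} is a reduced separated scheme of finite type over a field, possibly reducible. Section~\ref{sect:semi} sets up an obstruction to piecewise isomorphism, and Section~\ref{sect:spec} contains the proof of Theorem~\ref{theo:pos}. In Section~\ref{sect:ell} we produce $A$, $A'$ and $P$. The families are constructed in Section~\ref{sect:fail}.

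\section{Cut-and-paste semirings}
\label{sect:semi}

A {\em piecewise isomorphism} between varieties $X$ and $Y$ over a field $k$ consists of finite partitions $X=\sqcup X_i$ and $Y=\sqcup Y_i$ into locally closed subvarieties, and of isomorphisms $X_i\simeq Y_i$ over $k$. It induces a bijection of scheme-theoretic points, preserving residue fields and constructible subsets. We write $X\approx Y$ if one exists, and use the same notation for constructible subsets of varieties.

\begin{defi}
The {\em cut-and-paste semiring} $\Pw(k)$ consists of the classes $\cl{X}$ of varieties over $k$ modulo $\approx$. Addition is induced by disjoint union, and multiplication by the product over $k$.
\end{defi}

Put $\bL=\cl{\bA^1}$. If $X$ is smooth and $Z\subset X$ is a smooth closed subvariety of pure codimension $c$, then the exceptional divisor of the blowup is a Zariski locally trivial $\bP^{c-1}$-bundle over $Z$. Hence
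\begin{equation}
\label{eqn:blow}
\cl{\Bl_Z(X)}=\cl{X}+\cl{Z}(\bL+\cdots+\bL^{c-1})\quad\text{in }\Pw(k).
\end{equation}

The group completion of $\Pw(k)$ is the Grothendieck ring $\rK_0(\Var_k)$. We write $\rK_0(\Var_k^{\le n})$ for the group completion of the submonoid of classes of dimension $\le n$. Two varieties $X$ and $Y$ have the same class in this group if and only if $X\sqcup W\approx Y\sqcup W$ for some $W$ of dimension $\le n$.

For the rest of this section, $k$ is algebraically closed. Fix an irreducible variety $\Sigma$ of dimension $m$. For a constructible set $A$ of dimension $\le m$, let
$$
\nu_\Sigma(A)\in \bZ_{\ge 0}
$$
be the number of points of $A$ whose residue field is $k$-isomorphic to $k(\Sigma)$. This number is additive, and invariant under piecewise isomorphisms.

Let $\phi:V\dra V'$ be a birational map of irreducible varieties of dimension $m+1$, restricting to an isomorphism $U\ra U'$ of dense open subsets. Put
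$$
\nu_\Sigma(\phi):=\nu_\Sigma(V\setminus U)-\nu_\Sigma(V'\setminus U').
$$
Shrinking $U$ increases both terms by the same amount. Thus $\nu_\Sigma(\phi)$ is independent of $U$, and
\begin{equation}
\label{eqn:add}
\nu_\Sigma(\psi\circ\phi)=\nu_\Sigma(\psi)+\nu_\Sigma(\phi).
\end{equation}
Up to sign, $\nu_\Sigma(\phi)$ is the coefficient of $\Sigma$ in the invariant $c(\phi)$ of \cite{LS}.

\begin{defi}
An irreducible variety $V$ of dimension $m+1$ is {\em $\Sigma$-inert} if $\nu_\Sigma$ vanishes on the group $\Bir(V)$ of birational automorphisms of $V$.
\end{defi}

By \eqref{eqn:add}, this property depends only on the birational type of $V$.

\begin{lemm}
\label{lemm:count}
Let $R$ be a variety of dimension $\le m+1$ whose irreducible components of dimension $m+1$ are $\Sigma$-inert. Let $A$ and $A'$ be varieties of dimension $\le m$. If $R\sqcup A\approx R\sqcup A'$, then $\nu_\Sigma(A)=\nu_\Sigma(A')$.
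\end{lemm}

\begin{proof}
Partition $R$ into irreducible locally closed subvarieties $V_1,\ldots,V_r$ of dimension $m+1$ and a remainder of dimension $\le m$. A piecewise isomorphism $h:R\sqcup A\ra R\sqcup A'$ permutes the generic points of the $V_i$. It thus defines a permutation $\sigma$ and birational maps
$$
\phi_i:V_i\dra V_{\sigma(i)}.
$$
Choose dense open subsets $U_i\subset V_i$ which $h$ maps isomorphically onto open subsets of $V_{\sigma(i)}$. Then $h$ identifies the complement of $\sqcup U_i$ with the complement of $\sqcup h(U_i)$. Evaluating $\nu_\Sigma$ on these complements gives
$$
\nu_\Sigma(A')-\nu_\Sigma(A)=\sum_i\nu_\Sigma(\phi_i).
$$
By \eqref{eqn:add}, the terms belonging to one cycle of $\sigma$ add up to the value of $\nu_\Sigma$ on a birational automorphism of some $V_i$. This value is zero.
\end{proof}

\begin{prop}
\label{prop:obs}
Let $R$ be a variety of dimension $m+2$. Assume that
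\begin{itemize}
\item $R$ has exactly one irreducible component of dimension $m+2$, and its group of birational automorphisms is finite;
\item every irreducible subvariety of $R$ of dimension $m+1$ is $\Sigma$-inert.
\end{itemize}
If $A$ and $A'$ have dimension $\le m$ and $R\sqcup A\approx R\sqcup A'$, then $\nu_\Sigma(A)=\nu_\Sigma(A')$.
\end{prop}

\begin{proof}
A piecewise isomorphism $h$ induces a birational automorphism of the top-dimensional component of $R$, of some finite order $e$. Let $U_0$ be a dense subset of this component, open in $R$, on which $h$ is an open immersion into $R$. Put
$$
U:=\{x\in U_0\mid h^i(x)\in U_0\text{ for }1\le i<e\}.
$$
This is a dense open subset of $U_0$. The morphism $h^e:U\ra R$ agrees generically with the inclusion, hence everywhere. It follows that $h(U)=U$, so that
$$
(R\setminus U)\sqcup A\approx (R\setminus U)\sqcup A'.
$$
Now apply Lemma~\ref{lemm:count} to $R\setminus U$.
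\end{proof}

To verify the hypotheses, we need two known results. First, a variety of general type has only finitely many birational automorphisms \cite[\S 14]{Ue}. The second is the theorem of Lin, Shinder and Zimmermann \cite{LSZ}. Factor a birational automorphism of a smooth projective surface over a perfect field $F$ into blowups and blowdowns of closed points. Then the residue fields of the points blown up and those of the points blown down are the same, as extensions of $F$ counted with multiplicity.

\begin{lemm}
\label{lemm:inert}
Assume that $\Sigma$ is uniruled. An irreducible variety $V$ of dimension $m+1$ is $\Sigma$-inert in each of the following cases:
\begin{enumerate}
\item $V$ is projective and contains no rational curves;
\item $V=P\times \bP^r$, with $P$ of general type and $r\in\{1,2\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
In case (1), no point of $V$ has residue field $k(\Sigma)$, since the closure of such a point would be uniruled.

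In case (2), let $\phi\in \Bir(V)$. As $P$ is not uniruled, $\phi$ descends to a birational automorphism of $P$, necessarily of finite order. By \eqref{eqn:add} we may replace $\phi$ by a power, and assume that it comes from a birational automorphism of $\bP^r$ over $F=k(P)$. We may also replace $P$ by any dense open subset.

If $r=1$, then $\phi$ becomes biregular after shrinking $P$, so that $\nu_\Sigma(\phi)=0$. If $r=2$, factor $\phi$ over $F$ into blowups and blowdowns of closed points. After shrinking $P$, this extends to a factorization over $P$ whose centers are finite and \'etale over $P$. A point with residue field $F'$ gives an exceptional divisor with function field $F'(u)$. By \cite{LSZ}, the contributions of the blowups and of the blowdowns to $\nu_\Sigma(\phi)$ cancel.
\end{proof}

\section{Specialization}
\label{sect:spec}

Let $k$ be algebraically closed, and let $K$ be the field of Puiseux series over $k$. We use three results.
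\begin{itemize}
\item[(a)] For each $n$ there is a homomorphism
$$
\Vol:\rK_0(\Var_K^{\le n})\ra \rK_0(\Var_k^{\le n})
$$
which takes the class of the generic fiber of a smooth proper scheme of relative dimension $n$ over the valuation ring of $K$ to the class of its special fiber \cite{NO}.
\item[(b)] The invariant $c$ vanishes on birational automorphisms of threefolds over $k$ \cite{LS2}. In our terms, every irreducible threefold is $\Sigma$-inert, for every irreducible surface $\Sigma$.
\item[(c)] Varieties of dimension $\le 1$ with the same class in $\rK_0(\Var_k)$ are piecewise isomorphic \cite{LiS}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{theo:pos}]
A local parameter at $t$ gives an embedding of $k(T)$, and hence of an algebraic closure of $k(T)$, into $K$. By (a), there is a variety $W$ of dimension $\le n$ such that
\begin{equation}
\label{eqn:W}
\cX_t\sqcup W\approx \cY_t\sqcup W.
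\end{equation}

For (1), it suffices to show that $W$ is piecewise isomorphic to a constructible subset of $\bP^{n+1}$. We prove this with $\bP^{n+1}$ replaced by an arbitrary dense open subset $O$, by Noetherian induction on $W$. Some nonempty open subset of $W$ is isomorphic to a locally closed subvariety of $\bP^{n+1}$. After a general projective transformation and further shrinking, this subvariety lies in $O$. Remove its closure from $O$, and apply the induction hypothesis to the rest of $W$.

For (2), assume $n\le 3$. Counting generic points in \eqref{eqn:W} shows that the three-dimensional components of $\cX_t$ and $\cY_t$, if any, are birational in pairs. Thus
$$
\cX_t\approx U\sqcup A,\qquad \cY_t\approx U\sqcup A',
$$
with $A$ and $A'$ of dimension $\le 2$. Lemma~\ref{lemm:count}, applied to $R=U\sqcup W$ with the help of (b), gives $\nu_\Sigma(A)=\nu_\Sigma(A')$ for every irreducible surface $\Sigma$. Enlarging $U$, we may therefore assume that $A$ and $A'$ have dimension $\le 1$. By \eqref{eqn:W} they have the same class in $\rK_0(\Var_k)$, and (c) yields $A\approx A'$.
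\end{proof}

\section{Elliptic surfaces}
\label{sect:ell}

From now on, the ground field is $\bC$. We fix
\begin{itemize}
\item a smooth projective curve $B$ of genus $3$ without nontrivial automorphisms;
\item a connected \'etale Galois cover $\tilde B\ra B$, with group $G$ of order $5$, and a generator $g\in G$;
\item an elliptic curve $E$ whose only automorphisms are $\pm1$ and which receives no nonconstant map from $\tilde B$ (these conditions exclude countably many curves);
\item a point $\tau\in E$ of order $5$;
\item a smooth projective curve $\Gamma$ of genus $2$.
\end{itemize}
For a quasi-projective variety $V$ with a $G$-action, put
$$
V^\natural:=(\tilde B\times V)/G,
$$
where $G$ acts diagonally. The projection $V^\natural\ra B$ is \'etale locally trivial, with fiber $V$. This construction preserves smoothness and projectivity, and commutes with blowups along invariant centers.

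For $j=1,2$, let $E_j$ be the curve $E$ with the action $g(x)=x+j\tau$, and put
$$
S_j:=E_j^\natural.
$$

\begin{lemm}
\label{lemm:nonbir}
For every $l\ge 0$, the varieties $S_1\times\Gamma^l\times\bA^2$ and $S_2\times\Gamma^l\times\bA^2$ are not birational.
\end{lemm}

\begin{proof}
The varieties $S_j\times\Gamma^l$ are smooth and projective. They contain no rational curves, since their \'etale cover $\tilde B\times E\times\Gamma^l$ contains none. A birational map as in the statement would therefore descend to a birational map between them, and this would be an isomorphism.

Every map from $E$ to $B\times\Gamma^l$ is constant, so this isomorphism covers an automorphism of $B\times\Gamma^l$. There are no nonconstant maps $\Gamma\ra B$. There are none from $B$ to $\Gamma$ either: such a map would have degree $2$, and $B$ has no involution. The automorphism is thus the product of the identity of $B$ and an automorphism of $\Gamma^l$. We obtain an isomorphism $S_1\ra S_2$ over $B$.

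Its pullback to $\tilde B$ is a $G$-equivariant isomorphism $\tilde B\times E_1\ra \tilde B\times E_2$ over $\tilde B$. By the choice of $E$, it has the form $(b,x)\mapsto (b,\pm x+u)$, with $u\in E$ constant. Equivariance requires $\pm\tau=2\tau$, which is false.
\end{proof}

The next proposition rests on the link between a quadric threefold and $\bP^3$ used in \cite{LS}; for relations between quintic curves of genus one in the Grothendieck ring, see also \cite{SZ}. We need the identity in $\Pw(\bC)$ itself.

\begin{prop}
\label{prop:trade}
We have
$$
\cl{B\times\bP^3}+\cl{S_1}\bL=\cl{B\times\bP^3}+\cl{S_2}\bL.
$$
\end{prop}

\begin{proof}
Let $F=\bC(B)$, and let $C_j$ be the generic fiber of $S_j\ra B$. These are torsors under $E_F$, and the class of $C_2$ is twice the class of $C_1$. Thus $C_2\simeq\Pic^2(C_1)$. A $G$-orbit in $E_1$ gives a divisor of degree $5$ on $C_1$, which embeds $C_1$ into $\bP^4_F$. The image is cut out by quadrics, and lies on a smooth quadric $Q$ defined over $F$.

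Geometrically, $\Bl_{C_1}(Q)$ is a Fano threefold of family no.~17 in \cite[Table 2]{MM}. Its second extremal contraction is given by the quadrics containing $C_1$, and is the blowup of $\bP^3$ along a smooth curve $C'$ of genus one. The linear system is defined over $F$, so that
$$
\Bl_{C_1}(Q)\simeq\Bl_{C'}(\bP^3_F)
$$
over $F$. The curve $C'$ parametrizes the contracted curves, which are the secant lines of $C_1$ contained in $Q$.

Intersecting these lines with $C_1$ defines a morphism $C'\ra\Pic^2(C_1)$. We check that it is bijective on geometric points, and hence an isomorphism. The secant lines spanned by the divisors in a given class of degree $2$ are the rulings of a smooth cubic scroll, on which $C_1$ is anticanonical. The scroll is not contained in $Q$, since surfaces in $Q$ have even degree. The divisor which $Q$ cuts on the scroll is therefore the sum of $C_1$ and exactly one ruling. Thus $C'\simeq C_2$.

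By Tsen's theorem $Q$ is split, so that $\cl{Q}=1+\bL+\bL^2+\bL^3=\cl{\bP^3}$ in $\Pw(F)$. Now \eqref{eqn:blow} gives
$$
\cl{\bP^3}+\cl{C_1}\bL=\cl{\bP^3}+\cl{C_2}\bL\quad\text{in }\Pw(F).
$$
This piecewise isomorphism spreads out over a dense open subset of $B$. Over each of the finitely many remaining points, both sides of the asserted identity have fiber $\bP^3\sqcup(E\times\bA^1)$.
\end{proof}

\section{Failure of specialization}
\label{sect:fail}

We construct two families of fivefolds with a $G$-action, and then twist them by $\tilde B$.

\

{\em Step 1.}
Let $M:=E^6$, with the action
$$
g(y_0,y_1,y_2,y_3,y_4,y_5)=(y_1,y_2,y_3,y_4,y_0,y_5).
$$
The maps
$$
x\mapsto (x,x+j\tau,x+2j\tau,x+3j\tau,x+4j\tau,0)
$$
embed $E_1$ and $E_2$ equivariantly into $M$. The images are disjoint, and $G$ acts freely on them.

Choose distinct fixed points $p_1,p_2\in M$, with maximal ideals $\mathfrak m_1,\mathfrak m_2$. The tangent space at $p_i$ is the sum of the regular and the trivial representation of $G$. We can thus choose, at each $p_i$, local coordinates $x_0,\ldots,x_5$ which are eigenvectors for $G$, with $x_0$ and $x_1$ invariant. Put
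$$
f:=x_1^{10}+x_2^{10}+\cdots+x_5^{10}.
$$
The functions $f$, $x_0^{11}$ and $x_0x_1^9$ are $G$-invariant.

\

{\em Step 2.}
Let $\mathcal L$ be the pullback to $M$ of a sufficiently high power of an ample line bundle on $M/G$. By a {\em section} we mean a $G$-invariant section of $\mathcal L$, and we trivialize $\mathcal L$ near $p_1$ and $p_2$ by such a section. Serre vanishing provides sections $s$ and $s'$ which vanish on $E_1\cup E_2$ and satisfy
\begin{equation}
\label{eqn:jets}
s\equiv f+x_0^{11},\qquad s'\equiv x_0x_1^9\pmod{\mathfrak m_i^{12}},\qquad i=1,2.
\end{equation}
Take $s$ general subject to these conditions. Choose general sections $a_1,a_2$ vanishing on $E_1\cup E_2$ and, for $j=1,2$, general sections $b_{j1},b_{j2},b_{j3}$ vanishing on $E_j$. We claim:
\begin{itemize}
\item[(i)] Outside $E_1\cup E_2\cup\{p_1,p_2\}$, the divisors of the nine sections $s$, $a_i$, $b_{ji}$ are smooth and meet transversally.
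\item[(ii)] None of the $a_i$, $b_{ji}$ vanishes at $p_1$ or $p_2$, and $b_{j1},b_{j2},b_{j3}$ have no common zero on $E_{3-j}$.
\item[(iii)] At every point of $E_j$, the differentials of $s,a_1,a_2$ are independent, those of $s,b_{j1},b_{j2},b_{j3}$ are independent, and these six differentials together span the conormal space of $E_j$ in $M$.
\end{itemize}
Indeed, each section varies in a translate of the space of sections lying in a fixed invariant ideal sheaf. As $\mathcal L$ is sufficiently ample, this space has no base points outside the zero set of the ideal, and generates the ideal wherever $G$ acts freely. This gives (ii), and (i) follows from Bertini's theorem. The differentials in (iii) are general sections of a globally generated bundle of rank $5$ on a curve. Matrices of size $5\times3$, $5\times 4$ and $5\times 6$ fail to have maximal rank in codimension $3$, $2$ and $2$, respectively, and (iii) follows.

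\

{\em Step 3.}
In $M\times\bA^1$, with coordinate $t$ on $\bA^1$, consider
\begin{align*}
\bar V&:=\{s+ts'=0\},\\
Z&:=\bar V\cap\{a_1=a_2=0\},\\
N_j&:=\bar V\cap\{b_{j1}=b_{j2}=b_{j3}=0\},\qquad j=1,2.
\end{align*}
Let $V$ be the strict transform of $\bar V$ in $\Bl_{p_1,p_2}(M)\times\bA^1$. By \eqref{eqn:jets}, the fiber $V_t$ meets each of the two exceptional divisors in the hypersurface
\begin{equation}
\label{eqn:D}
D_t:=\{f+t\,x_0x_1^9=0\}\subset\bP^5.
\end{equation}

By (i) and (iii), $\bar V_0$ is smooth away from $p_1$ and $p_2$. At these points it has superisolated singularities, in the sense of Luengo \cite{Lu}: one blowup resolves them. To see this, note that $D_0$ is the cone over the smooth Fermat threefold $\Phi:=\{f=0\}\subset\bP^4$, so that $V_0$ can only be singular at the vertex. In the chart $x_i=x_0u_i$, $1\le i\le 5$, its equation is
$$
f(u)+x_0+x_0^2(\cdots)=0,
$$
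which is smooth at the origin. Thus $V_0$ is smooth.

By (ii), $Z$ and $N_j$ miss $\{p_1,p_2\}\times\bA^1$, and we view them as subschemes of $V$. By (iii) and Nakayama's lemma, the scheme $Z\cap N_j$ coincides with $E_j\times\bA^1$ near $E_j\times\{0\}$. Conditions (i)--(iii) and properness now give an open neighborhood $T$ of $0\in\bA^1$ over which the following hold:
\begin{itemize}
\item $V$, $Z$ and $N_j$ are smooth over $T$, of relative dimension $5$, $3$ and $2$;
\item $N_1\cap N_2=\emptyset$;
\item as schemes, $Z\cap N_j=(E_j\times T)\sqcup \Lambda_j$, with $\Lambda_j$ finite \'etale over $T$.
\end{itemize}
We restrict everything to $T$. For a closed point $t$, the smooth variety $V_t$ maps onto the ample divisor $\bar V_t\subset M$ with connected fibers, and is therefore connected. An ample divisor in an abelian variety has finite stabilizer, so $V_t$ is of general type, by Ueno's theorem \cite[\S 10]{Ue}.

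\

{\em Step 4.}
We blow up the same centers in two different orders, a device which goes back to Hironaka \cite{Hi}. Let $V'$ be obtained from $V$ by blowing up $N_1$, then the strict transform of $Z$, and then that of $N_2$. Let $V''$ be obtained in the same way, with $N_1$ and $N_2$ interchanged.

The three centers used for $V'$ are
$$
N_1,\qquad \Bl_{Z\cap N_1}(Z),\qquad \Bl_{Z\cap N_2}(N_2),
$$
of codimension $3$, $2$ and $3$. They are $G$-invariant and smooth over $T$. The same holds for $V''$. Hence
$$
\cX:=(V')^\natural\times\Gamma^{n-6}\quad\text{and}\quad \cY:=(V'')^\natural\times\Gamma^{n-6}
$$
are smooth and projective over $T$. Their fibers are connected, of dimension $n$, and of general type.

Let $t$ be any point of $T$, closed or generic. Applying \eqref{eqn:blow} over the residue field of $t$, we find that the twists of the second and third center have classes
$$
\cl{Z_t^\natural}+\cl{S_1}\bL+\cl{\Lambda_{1,t}^\natural}(\bL+\bL^2)
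\quad\text{and}\quad
\cl{N_{2,t}^\natural}+\cl{\Lambda_{2,t}^\natural}\bL.
$$
There is no term involving $S_2$, because $E_2$ is a divisor in $N_{2,t}$. Applying \eqref{eqn:blow} three more times, and arguing symmetrically for $V''$, we obtain
\begin{equation}
\label{eqn:diff}
\cl{(V'_t)^\natural}=\cl{R_t}+\cl{S_1}\bL^2,\qquad
\cl{(V''_t)^\natural}=\cl{R_t}+\cl{S_2}\bL^2.
\end{equation}
Here $R_t$ is the disjoint union of the varieties which appear in the sum
\begin{equation}
\label{eqn:R}
\cl{V_t^\natural}+\cl{Z_t^\natural}\bL+\sum_{j=1}^2\Big(\cl{N_{j,t}^\natural}(\bL+\bL^2)+\cl{\Lambda_{j,t}^\natural}(\bL^2+\bL^3)\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $t\neq 0$ be a point of $T$, closed or generic. On the chart $x_1\neq0$, the equation \eqref{eqn:D} can be solved for $x_0$. This identifies $D_t\cap\{x_1\neq0\}$ with $\bA^4$, on which $G$ acts linearly. Its twist is a vector bundle of rank $4$ over $B$. Using both $p_1$ and $p_2$, we see that $2\cl{B}\bL^4$ is a summand of $\cl{R_t}$. Since $\bA^4$ contains disjoint affine subspaces of dimension $3$, $2$ and $1$, the class
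$$
\cl{B\times\bP^3}\bL=\cl{B}(\bL^4+\bL^3+\bL^2+\bL)
$$
is a summand of $\cl{R_t}$ as well. Multiplying the identity of Proposition~\ref{prop:trade} by $\bL$, we conclude that the two classes in \eqref{eqn:diff} coincide. Thus $\cX_t\approx\cY_t$.

Now let $t=0$. Put $l:=n-6$ and
$$
R:=R_0\times\Gamma^l,\qquad A_j:=S_j\times\Gamma^l\times\bA^2,\qquad \Sigma:=A_1.
$$
The variety $\Sigma$ is uniruled, of dimension $n-2$. By \eqref{eqn:diff} and Lemma~\ref{lemm:nonbir},
$$
\cX_0\approx R\sqcup A_1,\quad \cY_0\approx R\sqcup A_2,\quad \nu_\Sigma(A_1)=1,\quad \nu_\Sigma(A_2)=0.
$$
To prove that $\cX_0\not\approx\cY_0$, it remains to check that $R$ satisfies the hypotheses of Proposition~\ref{prop:obs}.

The only component of $R$ of dimension $n$ is $V_0^\natural\times\Gamma^l$. It is of general type, so its group of birational automorphisms is finite. By \eqref{eqn:R}, an irreducible subvariety of $R$ of dimension $n-1$ is birational to one of the following:
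\begin{enumerate}
\item a closed subvariety of $M^\natural\times\Gamma^l$;
\item $D_0^\natural\times\Gamma^l$;
\item $Z_0^\natural\times\Gamma^l\times\bP^1$;
\item $N_{j,0}^\natural\times\Gamma^l\times\bP^2$, with $j=1$ or $2$.
\end{enumerate}
The variety $M^\natural\times\Gamma^l$ has the \'etale cover $\tilde B\times M\times\Gamma^l$, and hence contains no rational curves. Lemma~\ref{lemm:inert}(1) settles the first case.

The complement of the vertex in $D_0$ is an equivariant line bundle over $\Phi$. The variety in the second case is therefore birational to $\Phi^\natural\times\Gamma^l\times\bP^1$. The hypersurface $\Phi\subset\bP^4$ has degree $10$, while $Z_0$ and $N_{j,0}$ are smooth complete intersections of ample divisors in the abelian variety $M$. All of them are connected, with ample canonical class. The same is then true of their twists, and of the products of these with $\Gamma^l$. Lemma~\ref{lemm:inert}(2) settles the remaining three cases.
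\end{proof}

\begin{rema}
Let $K$ be the field of Puiseux series over $\bC$. By Theorem~\ref{theo:main}, there is no map $\Pw(K)\ra\Pw(\bC)$ which sends the generic fiber of every smooth projective family to its special fiber. In particular, $\Vol$ has no lift to cut-and-paste semirings with this property.
\end{rema}

\begin{rema}
\label{rema:five}
Passing to the generic point of $B$ in $(V')^\natural$ and $(V'')^\natural$, we obtain smooth projective families of fivefolds, defined over the field $F=\bC(B)$. The piecewise isomorphisms constructed for $t\neq0$ respect the projections to $B$, so the generic fibers of these families are piecewise isomorphic. The fibers at $t=0$ are not piecewise isomorphic over $F$. Indeed, a piecewise isomorphism between them would spread out over a dense open subset of $B$. Over the remaining points of $B$ the fibers are $V'_0$ and $V''_0$, which are piecewise isomorphic by the computation in Step 4, since $E_1\simeq E_2$ as varieties. This would contradict the case $n=6$ proved above.
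\end{rema}

\end{document}
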